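\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\hfill$\square$\vskip 4mm}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\sr}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\impl}{\;\Rightarrow\;}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Regular sub-quotients of the C-system\\[1mm] of a module over a monad: a short proof}

\vspace{3mm}

{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Voevodsky associated a C-system $CC(R,LM)$ with a monad $R$ on sets and a left $R$-module $LM$. He showed that the collections of judgements which obey the structural rules of dependent type theory classify a natural class of its regular sub-quotients.

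We give a short self-contained proof of this theorem. The morphisms of a subsystem are defined as the substitutions that preserve its judgements, which makes the closure properties immediate. Congruence relations are obtained by applying the same statement to the pair $(R\times R,LM\times LM)$.
\end{abstract}

\subsection{Introduction}

Before a dependent type theory can be interpreted, its judgements have to be assembled into an algebraic object. This step uses only the structural rules, so it can be done once for all type theories. The objects that one obtains are Cartmell's contextual categories \cite{Cartmell}, called C-systems in \cite{Csubsystems}. The raw syntax from which one starts can be described, in the language of Hirschowitz and Maggesi \cite{HM2007}, by a monad $R$ of term expressions and a left $R$-module $LM$ of type expressions.

In \cite{Cofamodule} Voevodsky constructed a C-system $CC(R,LM)$ from any such pair and considered sets $C$, $\wt{C}$, $Ceq$, $\wt{Ceq}$ of judgements of the respective forms
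$$\Gamma\rhd\qquad\Gamma\vdash t:A\qquad\Gamma\vdash A=B\qquad\Gamma\vdash t=u:A.$$
His main result \cite[Propositions 4.1, 6.2 and 6.11]{Cofamodule} says that the quadruples closed under the structural rules are in bijection with the pairs formed by a C-subsystem of $CC(R,LM)$ and a regular congruence relation on it that is compatible with two operations $\sigma$ and $\wt{\sigma}$. It is Theorem \ref{main} below.

The original proof, which is the only one that we know, has three layers. In \cite[Proposition 4.3]{Csubsystems} the morphisms of a subsystem are defined recursively, and five lemmas show that they are closed under the operations. In \cite[Proposition 5.4]{Csubsystems} the equivalence of morphisms is defined by a second recursion, which calls for a second round of verifications. Eight further lemmas in \cite[Section 6]{Cofamodule} connect the result with the rules for equality. The later paper \cite{CofJf} reconstructs $CC(R,LM)$ in detail but postpones the connection with the rules.

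In the present paper none of these results is assumed. The proof rests on three observations.
\begin{enumerate}
\item Given a set of judgements, take as morphisms {\em all substitutions that preserve it}. These are closed under composition and under the operation $q$ for formal reasons. The weakening and substitution rules say literally that projections and sections are among them, and the variable rule gives closure under the remaining operation. No induction is needed to construct the subsystem.
\item A congruence relation is a subsystem of $CC(R\times R,LM\times LM)$. So the description of subsystems also constructs the congruence relations, and the second layer needs no verifications of its own.
\item If $\Gamma\vdash t:A$ is written as the word $\Gamma At$, the two kinds of equality judgement become one. The three conversion rules become one rule, and so do the two conditions involving $\sigma$ and $\wt{\sigma}$. Two short lemmas then replace the third layer.
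\end{enumerate}

The ingredients have precedents. That well-typed substitutions preserve judgements is the usual substitution lemma (see \cite{Hofmann}); here it is turned into a definition, as one does with logical relations. The action of a morphism on everything that lies over its codomain is central to the theory of B-systems \cite{Bsystems} and to their comparison with C-systems \cite{AENR}. Viewing a congruence as a subalgebra of the square is standard in universal algebra. The tree formed by our words is a type-and-term structure in the sense of Garner \cite{Garner}. The recovery of a morphism from its ``coordinates'' is the argument of \cite[Lemma 4.1]{Csubsystems}. Conditions similar to regularity are studied for general algebraic theories with dependent sorts by Bocquet \cite{Bocquet}. What we contribute is the proof obtained from the three observations above.

Notation: composition is written in the diagrammatic order, so that $f\circ g$ means $f$ followed by $g$.

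\subsection{Left modules and substitution}

A monad $R$ on sets provides functions $\eta_X:X\sr R(X)$ and, for $f:X\sr R(Y)$, functions $bind(f):R(X)\sr R(Y)$. They satisfy $bind(\eta_X)=Id$, $\eta_X\circ bind(f)=f$ and $bind(f)\circ bind(g)=bind(f\circ bind(g))$. A left module $LM$ with values in sets provides functions $\rho(f):LM(X)\sr LM(Y)$ with $\rho(\eta_X)=Id$ and $\rho(f)\circ\rho(g)=\rho(f\circ bind(g))$.

The elements of $R_n=R(\{1,\dots,n\})$ are called {\em terms of level $n$}, and those of $LM_n=LM(\{1,\dots,n\})$ {\em types of level $n$}. A {\em letter} is an element of the disjoint union of all these sets. The term $\eta(i)$ is denoted by $i$.

For $f=(f_1,\dots,f_n)\in R_m^n$ and a letter $a$ of level $n$, let $a[f]$ be the letter $bind(f)(a)$ or $\rho(f)(a)$ of level $m$. Substitution into a sequence of letters is performed entry by entry. The axioms read
\begin{equation}\label{laws}
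i[f]=f_i,\qquad a[(1,\dots,n)]=a,\qquad a[g][f]=a[g[f]].
\end{equation}
Put $\pi_m=(1,\dots,m)\in R_{m+1}^m$ and $f^+=(f[\pi_m],m+1)\in R_{m+1}^{n+1}$. From (\ref{laws}) we get
\begin{equation}\label{plus}
\pi_n[f^+]=f[\pi_m],\qquad (1,\dots,n)^+=(1,\dots,n+1),\qquad (g[f])^+=g^+[f^+].
\end{equation}
We extend the notation to letters $a$ of level greater than $n$ by the recursive rule $a[f]=a[f^+]$. Thus $f$ is substituted for the first $n$ variables and the others are renumbered. By (\ref{plus}), the last two identities of (\ref{laws}) remain true for such letters.

The sets $R(X)\times R(X)$ form a monad $R\times R$ with unit $(\eta,\eta)$, and the sets $LM(X)\times LM(X)$ form a left module $LM\times LM$ over it. Indeed, a function $X\sr R(Y)\times R(Y)$ is a pair $(f,f')$, which we let act by $bind(f)\times bind(f')$ and $\rho(f)\times\rho(f')$. The axioms hold in each component.

\subsection{The C-system $CC(R,LM)$ and its words.}

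We recall \cite[Definitions 2.1 and 2.3]{Csubsystems}. A {\em C-system} is a category, with a set of objects and a set of morphisms, equipped with a length function $l$, an object $pt$, a map $ft$ on objects, morphisms $p_X:X\sr ft(X)$, and operations $f^*X$, $q(f,X)$, $s_h$ subject to the following conditions.
\begin{enumerate}
\item[(i)] The object $pt$ is final and is the only object of length $0$. One has $ft(pt)=pt$, and $l(ft(X))=l(X)-1$ for $X\ne pt$.
\item[(ii)] For $X\ne pt$ and $f:Y\sr ft(X)$, the object $f^*X\ne pt$ satisfies $ft(f^*X)=Y$, and $q(f,X):f^*X\sr X$ satisfies $q(f,X)\circ p_X=p_{f^*X}\circ f$.
\item[(iii)] $Id^*X=X$, $q(Id,X)=Id$, $(g\circ f)^*X=g^*f^*X$ and $q(g\circ f,X)=q(g,f^*X)\circ q(f,X)$.
\item[(iv)] For $X\ne pt$ and $h:Y\sr X$ put $ft(h)=h\circ p_X$. Then $s_h$ is a section of $p_{ft(h)^*X}$, one has $h=s_h\circ q(ft(h),X)$, and $s_{h\circ q(g,U)}=s_h$ whenever $X=g^*U$.
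\end{enumerate}

The objects of $CC(R,LM)$ are the {\em contexts}, that is, the sequences $\Gamma=A_1\dots A_m$ with $A_i\in LM_{i-1}$. We put $l(\Gamma)=m$, let $pt$ be the empty sequence and let $ft$ delete the last letter. If $l(\Gamma)=m$ and $l(\Delta)=n$, a morphism $\Gamma\sr\Delta$ consists of $\Gamma$, $\Delta$ and a tuple $f\in R_m^n$. Composition is $f\circ g=g[f]$. For $f:\Gamma\sr\Delta$ and $h=(f,t):\Gamma\sr\Delta A$ we set
$$p_{\Delta A}=\pi_n,\qquad f^*(\Delta A)=\Gamma A[f],\qquad q(f,\Delta A)=f^+,\qquad s_h=(1,\dots,m,t):\Gamma\sr\Gamma A[f].$$

\begin{lemma}
These data form a C-system.
\end{lemma}
\begin{proof}
Condition (i) is clear. The category axioms, (ii) and (iii) are (\ref{laws}) and (\ref{plus}). In (iv) we have $ft(h)=f$, $\pi_m[s_h]=(1,\dots,m)$ and $f^+[s_h]=(f,t)$. Finally, if $A=B[g]$ then $g^+[h]=(g[f],t)$ and $B[g[f]]=A[f]$, which gives the last equality.
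\end{proof}

By a {\em section} we mean a section of some $p_{\Gamma A}$. It has the form $(1,\dots,m,t)$ with $t\in R_m$, and we identify it with the sequence $\Gamma At$, which stands for the judgement $\Gamma\vdash t:A$. A {\em word} is a context or a section. Every prefix of a word is a word. Deleting the last letter is $ft$ on contexts and the codomain map $\partial$ on sections. Below, $Y$ and $Z$ denote possibly empty sequences of letters.

A word {\em lies over} a context $\Delta$ if it has the form $\Delta Z$ with all letters of $Z$ of level at least $l(\Delta)$. For example, $\Delta At$ lies over $\Delta$ but not over $\Delta A$. A morphism $f:\Gamma\sr\Delta$ takes words over $\Delta$ to words over $\Gamma$ by the rule
$$f^*(\Delta Z)=\Gamma Z[f].$$
By (\ref{laws}) and the definition of $a[f]$ we have, whenever the left hand sides are defined,
\begin{equation}\label{action}
Id^*X=X,\qquad (g\circ f)^*X=g^*f^*X,\qquad q(f,\Delta A)^*X=f^*X.
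\end{equation}
Let $\delta(\Delta A)=s_{Id_{\Delta A}}$. This is the word $\Delta\,A\,A[\pi_n]\,(n+1)$, which lies over $\Delta A$. For $h=(f,t):\Gamma\sr\Delta A$ and a section $s=\Delta Au$ we have
\begin{equation}\label{sections}
h^*\delta(\Delta A)=\Gamma\,A[f]\,t=s_h,\qquad f^*s=\Gamma\,A[f]\,u[f]=s_{f\circ s}.
\end{equation}
The weakening operations $T,\wt{T}$ of \cite{Cofamodule} are the maps $p_{\Gamma A}^*$. The substitution operations $S,\wt{S}$ are the maps $s^*$, where $s$ is a section.

\subsection{C-subsystems of $CC(R,LM)$.}

A {\em C-subsystem} is a subcategory that contains $pt$ and is closed under $ft$, $p$, $f^*X$, $q$ and $s$. Its {\em words} are its objects and the sections that belong to it.

\begin{definition}\label{closed}
A set of words $V$ is {\em closed} if the following hold:
\begin{enumerate}
\item[(a)] $V$ contains $pt$ and all prefixes of its elements,
\item[(b)] if $\Gamma A\in V$, and $X\in V$ lies over $\Gamma$, then $p_{\Gamma A}^*X\in V$,
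\item[(c)] if $s=\Gamma Ar$ is a section in $V$, and $X\in V$ lies over $\Gamma A$, then $s^*X\in V$,
\item[(d)] if $\Gamma A$ is a context in $V$, then $\delta(\Gamma A)\in V$.
\end{enumerate}
\end{definition}

Write $V=C\amalg\wt{C}$, where $C$ consists of contexts and $\wt{C}$ of sections. Then (a)--(d) are the six conditions of \cite[Proposition 4.1]{Cofamodule}, except that there (b) and (c) are required only for sections $X$. As noted there, this makes no difference: the case $X=pt$ is trivial, and any other context $X$ is a prefix of $\delta(X)$.

We say that $f:\Gamma\sr\Delta$ {\em preserves} $V$ if $\Delta\in V$ and $f^*X\in V$ for all $X\in V$ over $\Delta$. In this case $\Gamma=f^*\Delta\in V$. The {\em coordinates} of $f$ are the words $\Gamma$, $\Delta$ and $s_{ft^i(f)}$ for $0\le i<l(\Delta)$.

\begin{proposition}\label{sub}
Taking the set of words is a bijection from the C-subsystems of $CC(R,LM)$ to the closed sets. If $CC$ corresponds to $V$, then the following conditions on a morphism $f:\Gamma\sr\Delta$ of $CC(R,LM)$ are equivalent:
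\begin{enumerate}
\item $f$ belongs to $CC$,
\item $f$ preserves $V$,
\item all coordinates of $f$ belong to $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $CC$ be a C-subsystem and $V$ its set of words. Clearly $V$ satisfies (a) and (d), and 1 implies 3. That 3 implies 1 follows by induction on $l(\Delta)$: if $\Delta=pt$ then $f$ is a composition of $p$-morphisms, and otherwise $f=s_f\circ q(ft(f),\Delta)$. Hence $V$ determines $CC$.

Next, 1 implies 2. We show that $f^*(\Delta Z)\in V$ for all $f$ in $CC$ and all $\Delta Z\in V$ over $\Delta$ by induction on $Z$. For empty $Z$ this is clear. For $Z=Au$ with $u$ a term it is the second formula of (\ref{sections}). Otherwise $\Delta Z$ lies over some $\Delta A$, and by (\ref{action}) we may replace $f$ by $q(f,\Delta A)$, which shortens $Z$. Taking $p$-morphisms and sections for $f$, we obtain (b) and (c). So $V$ is closed.

Now let $V$ be any closed set. Consider the contexts in $V$ together with all morphisms that preserve $V$. They are closed under $ft$ by (a), and under $f^*X$ by definition. They are closed under identities, composition and $q$ by (\ref{action}). They include the $p$-morphisms by (b), and the sections in $V$ by (c). If $h:\Gamma\sr\Delta A$ preserves $V$, then $s_h=h^*\delta(\Delta A)$ is in $V$ by (d), and so it preserves $V$. Thus we have a C-subsystem. A section $h$ satisfies $s_h=h$, so it preserves $V$ only if it is in $V$. Therefore the set of words of this subsystem is $V$. This proves surjectivity and, since a subsystem is determined by its words, the equivalence of 1 and 2.
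\end{proof}

\subsection{Congruence relations and the operations $\sigma$ and $\wt{\sigma}$.}

From now on $CC$ is a C-subsystem of $CC(R,LM)$ and $V=C\amalg\wt{C}$ is its set of words.

A {\em congruence relation} on $CC$ is a pair of equivalence relations, on objects and on morphisms, both written $\approx$, with two properties. Related objects have equal lengths. Each of the operations domain, codomain, $Id$, $\circ$, $ft$, $p$, $f^*X$, $q$, $s$ takes related arguments to related values whenever both values are defined. Following \cite[Definition 5.1]{Csubsystems}, we call it {\em regular} if in addition:
\begin{enumerate}
\item[(R1)] if $\Gamma\ne pt$ and $ft(\Gamma)\approx F$, there is $\Gamma'\approx\Gamma$ with $ft(\Gamma')=F$,
\item[(R2)] if $f:\Gamma\sr\Delta$ is in $CC$, $\Gamma\approx\Gamma'$ and $\Delta\approx\Delta'$, there is $f':\Gamma'\sr\Delta'$ with $f\approx f'$.
\end{enumerate}

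Call $CC(R\times R,LM\times LM)$ the {\em square}. Two words have the {\em same shape} if they have equally many letters and are both contexts or both sections. A word of the square is a pair of words of the same shape. A morphism of the square is a pair of morphisms whose domains have equal lengths and whose codomains have equal lengths. All operations are computed componentwise. Therefore {\em a congruence relation on $CC$ is the same as a C-subsystem of the square whose sets of objects and of morphisms are equivalence relations on those of $CC$}.

A relation $\equiv$ on $V$ is called {\em closed} if it is a closed set of words of the square. Explicitly, it relates only words of the same shape, and:
\begin{enumerate}
\item[(a$'$)] $pt\equiv pt$, and corresponding prefixes of related words are related,
\item[(b$'$)] if $\Gamma A\equiv\Gamma'A'$, and $X\equiv X'$ lie over $\Gamma$ and $\Gamma'$, then $p_{\Gamma A}^*X\equiv p_{\Gamma'A'}^*X'$,
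\item[(c$'$)] if $s\equiv s'$ are sections, and $X\equiv X'$ lie over $\partial(s)$ and $\partial(s')$, then $s^*X\equiv s'^*X'$,
\item[(d$'$)] if $\Gamma A\equiv\Gamma'A'$ are contexts, then $\delta(\Gamma A)\equiv\delta(\Gamma'A')$.
\end{enumerate}
We identify $\equiv$ with the pair $(\sim,\simeq)$ of its restrictions to $C$ and to $\wt{C}$.

The operations $\sigma$ and $\wt{\sigma}$ of \cite[Section 5]{Cofamodule} replace a proper prefix $X$ of a word $XZ$ by another context $X'$ of the same length. The first applies to contexts and the second to sections. The compatibility conditions of \cite[Proposition 6.11]{Cofamodule} are that $ft(\Gamma)\sim F$ implies $\Gamma\sim\sigma(\Gamma,F)$ for $\Gamma\ne pt$ in $C$, and that $\partial({\cal J})\sim F$ implies ${\cal J}\simeq\wt{\sigma}({\cal J},F)$ for ${\cal J}\in\wt{C}$. In terms of words they are the single condition
\begin{equation}\tag{$\sigma$}
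(X\equiv X')\wedge(Xa\in V)\impl (X'a\in V)\wedge(Xa\equiv X'a).
\end{equation}
By iteration, $(\sigma)$ holds with any sequence $Z$ in place of the letter $a$.

\begin{proposition}\label{cong}
Restriction to words is a bijection from the congruence relations on $CC$ to the closed equivalence relations on $V$. If the restriction satisfies $(\sigma)$, then the congruence relation is regular.
\end{proposition}
\begin{proof}
Apply Proposition \ref{sub} to the square. It shows that the restriction of a congruence relation is closed and determines that relation. It also shows that any closed equivalence relation $\equiv$ on $V$ is the set of words of a C-subsystem $\approx$ of the square, in which $f\approx f'$ if and only if the corresponding coordinates of $f$ and $f'$ are related by $\equiv$. The morphisms of $CC$ are exactly those with coordinates in $V$. Hence $\approx$ is an equivalence relation on them, and so it is a congruence relation on $CC$.

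Assume $(\sigma)$. Then (R1) is immediate. In (R2) let $f':\Gamma'\sr\Delta'$ be given by the same tuple as $f$. By Proposition \ref{sub} it suffices to show that $(f,f')$ preserves $\equiv$. Let $\Delta Z\equiv\Delta'Z'$ lie over $\Delta$ and $\Delta'$. Then $\Delta Z\equiv\Delta Z'$ by $(\sigma)$. Using the fact that $(f,f)$ preserves $\equiv$, and then $(\sigma)$ again, we get
$$\Gamma Z[f]\equiv\Gamma Z'[f]\equiv\Gamma'Z'[f],$$
as required.
\end{proof}

\subsection{Regular sub-quotients of $CC(R,LM)$.}

An {\em equation} is an expression $X\vdash a=b$, where $Xa$ and $Xb$ are words of the same shape. If $a$ and $b$ are types, it is an equality of types in the context $X$. If they are terms and $X=\Gamma A$, it is the judgement usually written $\Gamma\vdash a=b:A$. A pair $(Ceq,\wt{Ceq})$ of sets of type equalities and term equalities is therefore just a set of equations. We write $X\vdash a=b$ also to say that this equation belongs to the set. Consider the following rules.
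\begin{enumerate}
\item[(E1)] For each $X$, the pairs $(a,b)$ with $X\vdash a=b$ form an equivalence relation on the set $\{a\mid Xa\in V\}$.
\item[(E2)] $(\Gamma\vdash A=A')\wedge(\Gamma AZ\vdash a=b)\impl(\Gamma A'Z\vdash a=b)$.
\item[(E3)] $(\Gamma A\in V)\wedge(\Gamma Z\vdash a=b)\impl(\Gamma A\,Z[p]\vdash a[p]=b[p])$.
\item[(E4)] $(\Gamma Ar\in V)\wedge(\Gamma AZ\vdash a=b)\impl(\Gamma Z[s]\vdash a[s]=b[s])$.
\item[(E5)] $(\Gamma A\vdash r=r')\wedge(\Gamma AZa\in V)\impl(\Gamma Z[s]\vdash a[s]=a[s'])$.
\end{enumerate}
Here $A,A'$ are types and $r,r'$ are terms, all of level $n=l(\Gamma)$, and
$$p=\pi_n,\qquad s=(1,\dots,n,r),\qquad s'=(1,\dots,n,r').$$
In (E3)--(E5) we exclude the case where $Z$ is empty and $a$ is a term. Thus $\Gamma Za$ lies over $\Gamma$ in (E3), and $\Gamma AZa$ lies over $\Gamma A$ in (E4) and (E5).

These are exactly conditions (2)--(7) of \cite[Proposition 6.2]{Cofamodule}, whose condition (1) says that $V$ is closed. Rule (E1) is (2) and (3). Rule (E2) is (4a) when $a$ is a type. When $a$ is a term, it is (4b) for non-empty $Z$ and (4c) for empty $Z$. Rules (E3), (E4), (E5) are (5), (6), (7), with part (a) for types and part (b) for terms.\footnote{In \cite{Cofamodule}, $a[p]$ is written $t_{n+1}(a)$ and $a[s]$ is written $s_{n+1}(a[r/n+1])$. We read $\Gamma_2$ for the misprinted $\Gamma_2'$ in (4b), and $l(\Gamma_1)$ for $l(\Gamma)$ in (5).}

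As in \cite[Definition 6.1]{Cofamodule}, a set of equations defines a relation $\equiv$ between words of $V$ of the same shape, by $pt\equiv pt$ and
\begin{equation}\label{forth}
Xa\equiv X'b\quad\Longleftrightarrow\quad (X\equiv X')\wedge(X\vdash a=b).
\end{equation}
In the other direction, a relation $\equiv$ defines a set of equations by
\begin{equation}\label{back}
X\vdash a=b\quad\Longleftrightarrow\quad Xa\equiv Xb.
\end{equation}

\begin{theorem}[Voevodsky]\label{main}
Let $R$ be a monad on sets and $LM$ a left $R$-module with values in sets.
\begin{enumerate}
\item A set of contexts $C$ and a set of sections $\wt{C}$ are the words of a C-subsystem $CC$ of $CC(R,LM)$ if and only if $V=C\amalg\wt{C}$ is closed. This subsystem is unique.
\item In this case (\ref{forth}) and (\ref{back}) are mutually inverse bijections between the pairs $(Ceq,\wt{Ceq})$ that satisfy {\rm (E1)--(E5)} and the pairs $(\sim,\simeq)$ of equivalence relations on $C$ and $\wt{C}$ that satisfy $(\sigma)$ and extend to a regular congruence relation on $CC$. This extension is unique.
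\end{enumerate}
\end{theorem}

The first part is contained in Proposition \ref{sub}. For the second we need two lemmas.

\begin{lemma}\label{tree}
Formulas (\ref{forth}) and (\ref{back}) are mutually inverse bijections between the sets of equations satisfying {\rm (E1)} and {\rm (E2)} and the equivalence relations on $V$ that relate only words of the same shape and satisfy {\rm (a$'$)} and $(\sigma)$.
\end{lemma}
\begin{proof}
Assume (E1) and (E2), and define $\equiv$ by (\ref{forth}). We claim that for contexts $X\equiv X'$ and all $Z,a,b$,
\begin{equation}\label{same}
XZ\vdash a=b\quad\Longleftrightarrow\quad X'Z\vdash a=b.
\end{equation}
This is trivial for $pt$. If $\Gamma A\equiv\Gamma'A'$, we may pass between $\Gamma AZ$ and $\Gamma A'Z$ by (E2) and symmetry, and between $\Gamma A'Z$ and $\Gamma'A'Z$ by induction on the length. This proves the claim.

So the equation in (\ref{forth}) may be read over $X$ or over $X'$. By induction on the length, $\equiv$ therefore inherits reflexivity, symmetry and transitivity from (E1). Condition (a$'$) and formula (\ref{back}) now follow from (\ref{forth}) and (E1). If $X\equiv X'$ and $Xa\in V$, then $X\vdash a=a$, hence $X'\vdash a=a$ by (\ref{same}). So $X'a\in V$ and $Xa\equiv X'a$, which is $(\sigma)$.

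Conversely, let $\equiv$ be as in the statement, and define equations by (\ref{back}). Rule (E1) is clear. Under the premises of (E2), condition $(\sigma)$ gives
$$\Gamma A'Za\equiv\Gamma AZa\equiv\Gamma AZb\equiv\Gamma A'Zb,$$
which is its conclusion. If $X\equiv X'$ and one of $Xb$, $X'b$ is in $V$, then $Xb\equiv X'b$ by $(\sigma)$. Together with (a$'$) this shows that $Xa\equiv X'b$ if and only if $X\equiv X'$ and $Xa\equiv Xb$. This is (\ref{forth}).
\end{proof}

\begin{lemma}\label{rules}
Under the bijection of Lemma \ref{tree}, rules {\rm (E3)--(E5)} hold if and only if $\equiv$ is closed.
\end{lemma}
\begin{proof}
Let $\equiv$ be closed. Rule (E3) is (b$'$) applied to $\Gamma A\equiv\Gamma A$ and $\Gamma Za\equiv\Gamma Zb$. Rule (E4) is (c$'$) applied to $\Gamma Ar\equiv\Gamma Ar$ and $\Gamma AZa\equiv\Gamma AZb$. Under the premises of (E5), condition (c$'$) gives $\Gamma Z[s]\,a[s]\equiv\Gamma Z[s']\,a[s']$, and the conclusion follows by (\ref{forth}).

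Conversely, assume (E3)--(E5). The words to be compared in (b$'$)--(d$'$) belong to $V$, because $V$ is closed. By (\ref{forth}) it remains to check one equation for each of their letters. Below, $a$ and $b$ are corresponding letters of $Z$ and $Z'$, and $Y$ is the part of $Z$ that precedes $a$.

For (b$'$), let $\Gamma A\equiv\Gamma'A'$ and $\Gamma Z\equiv\Gamma'Z'$. Then $\Gamma Y\vdash a=b$, and (E3) gives $\Gamma A\,Y[p]\vdash a[p]=b[p]$. Hence $\Gamma A\,Z[p]\equiv\Gamma'A'Z'[p]$.

For (c$'$), let $\Gamma Ar\equiv\Gamma'A'r'$ and $\Gamma AZ\equiv\Gamma'A'Z'$. Then $\Gamma\equiv\Gamma'$, $\Gamma A\vdash r=r'$ and $\Gamma AY\vdash a=b$, and in particular $\Gamma AYb\in V$. Rules (E4) and (E5) give
$$\Gamma Y[s]\vdash a[s]=b[s]\qquad\mbox{and}\qquad\Gamma Y[s]\vdash b[s]=b[s'].$$
By transitivity $\Gamma Y[s]\vdash a[s]=b[s']$. Hence $\Gamma Z[s]\equiv\Gamma'Z'[s']$.

For (d$'$), let $\Gamma A\equiv\Gamma'A'$. Then $\Gamma A\,A[p]\equiv\Gamma'A'A'[p]$ by (b$'$), and by $(\sigma)$ we may append the term $n+1$ to both sides.
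\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(2)}: By Lemmas \ref{tree} and \ref{rules}, the pairs $(Ceq,\wt{Ceq})$ satisfying (E1)--(E5) correspond bijectively to the closed equivalence relations on $V$ satisfying $(\sigma)$. By Proposition \ref{cong}, an equivalence relation on $V$ satisfying $(\sigma)$ is closed if and only if it extends to a regular congruence relation on $CC$, and the extension is unique. \hfill$\square$

\begin{remark}\rm
In \cite{Cofamodule} the requirement that $(\sim,\simeq)$ extend to a regular congruence relation is also expressed through the four conditions of \cite[Proposition 5.4]{Csubsystems}. The proof above covers this formulation directly. The first two conditions are compatibility with $ft,\partial,T,\wt{T},S,\wt{S},\delta$ and preservation of length, and together they say that $\equiv$ is closed. The other two ask that for $Xa\in V$ and $X\equiv X'$ there be a letter $b$ with $Xa\equiv X'b$. By $(\sigma)$ one can take $b=a$.
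\end{remark}

\begin{thebibliography}{10}

\bibitem{AENR} B.~Ahrens, J.~Emmenegger, P.~R. North and E.~Rijke. Algebraic presentations of type dependency. {\em Logical Methods in Computer Science} 21(1), 14:1--14:71, 2025.

\bibitem{Bocquet} R.~Bocquet. Towards coherence theorems for equational extensions of type theories. arXiv:2304.10343, 2023.

\bibitem{Cartmell} J.~Cartmell. Generalised algebraic theories and contextual categories. {\em Annals of Pure and Applied Logic} 32, 209--243, 1986.

\bibitem{Garner} R.~Garner. Combinatorial structure of type dependency. {\em Journal of Pure and Applied Algebra} 219, 1885--1914, 2015.

\bibitem{HM2007} A.~Hirschowitz and M.~Maggesi. Modules over monads and linearity. In {\em Logic, Language, Information and Computation}, Lecture Notes in Computer Science 4576, 218--237. Springer, 2007.

\bibitem{Hofmann} M.~Hofmann. Syntax and semantics of dependent types. In {\em Semantics and Logics of Computation}, 79--130. Cambridge University Press, 1997.

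\bibitem{Cofamodule} V.~Voevodsky. C-system of a module over a monad on sets. arXiv:1407.3394. References are to the text dated September 2014.

\bibitem{Csubsystems} V.~Voevodsky. Subsystems and regular quotients of C-systems. {\em Contemporary Mathematics} 658, 127--137, 2016. arXiv:1406.7413.

\bibitem{Bsystems} V.~Voevodsky. B-systems. arXiv:1410.5389, 2014.

\bibitem{CofJf} V.~Voevodsky. C-system of a module over a $Jf$-relative monad. arXiv:1602.00352, 2016.

\end{thebibliography}

\end{document}
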